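\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Df}{Definition}
\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\X}[1]{X\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bl}{\bullet}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\qsym}{\mathrm{QSym}}
\newcommand{\nsym}{\mathrm{NSym}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
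\DeclareMathOperator{\coker}{coker}

\title{Richardson varieties in the Grassmannian with no odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Richardson varieties in the Grassmannian whose Chow groups agree with their homology, extending a theorem of Gonzales, Le and Lowen on the toric ones. They are exactly those with no odd cohomology. Up to symmetry, their connected skew shapes are the partitions with one arbitrary ribbon attached, and the rectangles with two ribbons attached subject to an explicit subword condition. We construct affine pavings in all cases except for some shapes built on a rectangle with two rows. For a partition with a ribbon attached, we present the integral cohomology ring in terms of symmetric and quasisymmetric functions. This family contains both the Schubert varieties and the indecomposable toric Richardson varieties.
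\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A skew shape $\theta$, drawn in the English convention, determines a Richardson variety $X_\theta$ in a complex Grassmannian. It is the product of the varieties of the connected components of $\theta$, so we take $\theta$ to be connected. Two families are well understood. If $\theta$ is a partition, then $X_\theta$ is a Schubert variety. If $\theta$ is a ribbon, meaning that it contains no $2\times2$ square, then $X_\theta$ is toric, and its topology was recently worked out by Gonzales, Le and Lowen \cite{GLL}. In both cases:
\begin{enumerate}
\setcounter{enumi}{-1}
\item $X_\theta$ has a torus-invariant affine paving.
\item The cycle class map $\cl\colon A_\bl(X_\theta)\to H_\bl(X_\theta,\Z)$ is an isomorphism of free abelian groups.
\item $H^\bl(X_\theta,\Z)$ is an explicit quotient of a ring of power series: the symmetric functions $\sym$ for partitions, and the quasisymmetric functions $\qsym$ for ribbons.
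\end{enumerate}
It is natural to ask how far these statements extend. Properties (0) and (1) force the odd cohomology to vanish, and we will see that this fails already for $\theta=(3,3,2)/(1)$. In this paper we find the exact range of (1). We also prove (0) in most of that range, and (2) for a family containing both partitions and ribbons.

\subsection{Summary of main results}
Transposing $\theta$ or rotating it by a half-turn does not change $X_\theta$. We call the compositions of these operations \textbf{symmetries}. Subwords of a string need not be contiguous, and a string \textbf{avoids} $u$ if $u$ is not a subword of it.

Let $\lambda$ be a nonempty partition and $t$ a binary string. Start at the northeasternmost box of $\lambda$ and read $t$, adding a box to the right for each $0$ and a box above for each $1$. We write $\lambda*t$ for the resulting shape. The connected ribbons are the shapes $(1)*t$.

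If $\theta$ is not a ribbon, its \textbf{core} is the smallest connected subshape containing all its $2\times2$ squares. The rest of $\theta$ consists of two possibly empty ribbons, the \textbf{tails}. We record the southwest and northeast tails by binary strings $s$ and $t$. Both are read \emph{away from the core}, with $0$ for a horizontal step and $1$ for a vertical step.

\begin{Df}
A connected skew shape is \textbf{admissible} if, up to symmetry, it is of one of the following types.
\begin{enumerate}
\item[(I)] It is $\lambda*t$ for some partition $\lambda$ and some binary string $t$.
\item[(II)] Its core is a rectangle with $p$ rows and $q\ge p$ columns, and for each set in the relevant row below, at least one of the two tails avoids every string in that set.
\[
\begin{array}{c|l}
3\le p\le q & \{10\},\quad \{01\}\\
2=p<q & \{100\},\quad \{1010,\ 1101\}\\
2=p=q & \{01010,\ 01101,\ 10010,\ 10101\}
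\end{array}
\]
\end{enumerate}
\end{Df}

\begin{IntroThm}\label{thm:main}
For a nonempty connected skew shape $\theta$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\cl\colon A_\bl(X_\theta)\to H_\bl(X_\theta,\Z)$ is an isomorphism.
\item[(b)] The odd Betti numbers of $X_\theta$ vanish.
\item[(c)] The shape $\theta$ is admissible.
\end{enumerate}
When these hold, $H_\bl(X_\theta,\Z)$ is free.
\end{IntroThm}

\begin{IntroThm}\label{thm:paving}
The variety $X_\theta$ has a torus-invariant affine paving if $\theta$ is of type \textup{(I)}. It also has one if the core of $\theta$ is a rectangle, some tail avoids $10$, and some tail avoids $01$.
\end{IntroThm}

Together, the two theorems give the following.

\begin{IntroCor}
Suppose the core of $\theta$ is not a rectangle with two rows or two columns. Then $X_\theta$ has an affine paving if and only if $\theta$ is admissible.
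\end{IntroCor}

For the admissible shapes not covered by Theorem~\ref{thm:paving}, we prove Theorem~\ref{thm:main} without a paving. We do not know whether all of them have one.

We turn to the cohomology ring of $X_{\lambda*t}$. As in \cite{GLL}, the fundamental quasisymmetric functions $F_w$ of degree $d$ are indexed by binary strings of length $d-1$, and $F_\epsilon=1$ for an extra symbol $\epsilon$. Let $\lambda^0$ be $\lambda$ without its last column, and let $\lambda^1$ be $\lambda$ without its first row. Using an alphabet $x$ for $\sym$ and one more variable $z$, put
\[
\Lambda_\lambda=\frac{\sym}{(s_\nu\mid \nu\nsubseteq\lambda^1)},\qquad
\Gamma_\lambda=\frac{\Lambda_\lambda[z]}{(h_{\lambda_1}(x,z))}.
\]
Let $\Gamma_\lambda^{\mathrm{sym}}\subseteq\Gamma_\lambda$ be the subring of elements $f(x,z)$ with $f\in\sym$, and define
\[
\qsym_\lambda=\bigl\{\,g(x;y_1,y_2,\dots)\in\Lambda_\lambda\otimes\qsym \ \bigm|\ g(x;z,y_1,y_2,\dots)\in\Gamma_\lambda^{\mathrm{sym}}\otimes\qsym\,\bigr\}.
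\]

\begin{IntroThm}\label{thm:ring}
For every nonempty partition $\lambda$ and binary string $t$, there is an isomorphism of graded rings
\[
H^{2\bl}(X_{\lambda*t},\Z)\cong \qsym_\lambda/J_t .
\]
Here $J_t$ consists of those $g=\sum_w g_w\otimes F_w$ in $\qsym_\lambda$ such that $g_\epsilon=0$ and $\sum_{i\ge0}g_{0^iu}\,z^i=0$ in $\Gamma_\lambda$ for every binary subword $u$ of $t$, including the empty one.
\end{IntroThm}

For $\lambda=(1)$ we have $\Lambda_\lambda=\Gamma_\lambda=\Z$ and $z=0$. The ring is then $\qsym/(F_w\mid w\text{ is not a subword of }t)$, as in \cite[Theorem 3]{GLL}. That case is an input to our proof.

\subsection{Betti numerology}
The paving of $X_{\lambda*t}$ gives
\begin{equation}\label{eq:betti}
\sum_d \dim H_{2d}(X_{\lambda*t},\Q)\,q^d=\sum_{(\nu,u)}q^{|\nu|+|u|}.
\end{equation}
The sum is over partitions $\nu\subseteq\lambda$ and distinct binary subwords $u$ of $t$, with the requirement that $\nu\nsubseteq\lambda^a$ if $u$ begins with the digit $a$. For example, $(2,2)*10=(3,2,2)/(1)$ has even Betti numbers $1,1,2,3,4,3,1$.

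\subsection{Relation to the literature}
The closest earlier work is \cite{GLL}. We take from it the encoding of shapes by words and the idea of building a paving by series and parallel extensions, and we use its results on ribbons throughout.

For general shapes, Buch \cite{Buch} computed $A_1$ and the Picard group, in all cominuscule flag varieties. He notes that the Chow groups of Richardson varieties are known only in special cases. Anderson and Payne \cite{AP} point out that Richardson varieties need not have affine pavings, and use a weaker kind of paving to compare $A_1$ with the Picard group in any flag variety. Eberhardt and Stroppel \cite{ES} model the cohomology of \emph{open} Richardson varieties in the Grassmannian.

Several of our tools come from matroid theory. Lemmas~\ref{lm:glue} and~\ref{lm:product} are geometric forms of the $2$-sum and of the parallel and series connections \cite{Oxley}. Minors of lattice path matroids were studied by Bonin and de Mier \cite{BdM}. The matroids $P_k$ of Section~\ref{sec:obstruct} occur as excluded minors for nested matroids in work of Oxley, Prendergast and Row \cite{OPR}.

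\subsection{Summary of proof strategy}
Section~\ref{sec:cut} describes how $X_\theta$ falls apart along a diagonal of $\theta$ with a single box. The pavings are built in Section~\ref{sec:paving}, and Theorem~\ref{thm:ring} is proved in Section~\ref{sec:ring}. Section~\ref{sec:two} treats cores with two rows. There we lengthen both rows indefinitely and identify the odd homology of the limit with a module of relations among commutators of noncommutative symmetric functions. Section~\ref{sec:obstruct} excludes the remaining shapes by finding odd homology in fixed loci of subtori.

\section{Preliminaries}

\subsection{Words}
Let $w=w_1\cdots w_n$ be a word in the \textbf{digits} $0,1$ and the brackets $\lb,\rb$, with balanced brackets. Among the first $i$ letters, let $\alpha_i$ count those equal to $1$ or $\rb$, and let $\beta_i$ count those equal to $1$ or $\lb$. Put $r=\alpha_n=\beta_n$. The skew shape of $w$ lies between the two lattice paths having $\alpha_i$ and $\beta_i$ north steps among their first $i$ steps. Its Richardson variety is
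\[
X(w)=\{V\in\Gr(r,n)\mid \dim (V\cap \C^i)\ge\alpha_i\text{ and }\dim p_i(V)\le\beta_i\text{ for all }i\},
\]
where $p_i\colon\C^n\to\C^i$ is the projection to the first $i$ coordinates. A \textbf{basis} of $w$ is a set $I\subseteq[n]$ with $\alpha_i\le|I\cap[i]|\le\beta_i$ for all $i$. A subspace lies in $X(w)$ exactly when all its nonzero Pl\"ucker coordinates are indexed by bases.

The \textbf{depth} at $i$ is $\beta_i-\alpha_i$, the number of boxes on the $i$-th diagonal. Connected shapes correspond to words $\lb v\rb$ with $v$ balanced, and we write $\X v$ for their varieties. Ribbons correspond to binary $v$. A shape with core $\lb c\rb$ and tails $s,t$ has the word $\lb\bar s\,c\,t\rb$, where $\bar s$ is $s$ reversed. The rectangle with $p$ rows and $q\ge p$ columns is $\lb^p\,0^{q-p}\,\rb^p$. The symmetries are generated by \textbf{duality} $V\mapsto V^\perp$, which exchanges $0$ and $1$, and by \textbf{reversal} of the coordinates, which reverses $w$ and exchanges the brackets.

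Call $i$ a \textbf{lower corner} if $w_i\in\{1,\rb\}$ and $w_{i+1}\in\{0,\lb\}$. Call it an \textbf{upper corner} if $w_i\in\{0,\rb\}$ and $w_{i+1}\in\{1,\lb\}$. The bounds $\alpha_i$ at lower corners and $\beta_i$ at upper corners imply all the others. In particular, if $i$ is not a corner, then $GL_2$ acts on $X(w)$ through the coordinates $i,i+1$. Partitions are the connected shapes with no upper corner, and rectangles are those with no corner. A \textbf{Schubert word} is a word $\lb v\rb$ with corners of at most one kind.

\subsection{Minors and fixed loci}
A space is \textbf{even} over a ring $\Bbbk$ if its homology with coefficients in $\Bbbk$ vanishes in odd degrees. We use the following consequence of the Smith inequalities for circle actions \cite[Theorem III.10.9]{Bredon}.

\begin{Lm}\label{lm:smith}
If a torus acts on a projective variety that is even over $\Q$, then the fixed locus is even over $\Q$.
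\end{Lm}

A coordinate is a \textbf{loop} of $V$ if it vanishes on $V$, and a \textbf{coloop} if $V$ contains the corresponding coordinate vector. Suppose the locus in $X(w)$ where prescribed coordinates are loops and coloops becomes $X(w')$ when those coordinates are forgotten. We then call $w'$ a \textbf{minor} of $w$. This locus is open and closed in the fixed locus of a subtorus, so evenness over $\Q$ passes to minors. Connected components are minors. Comparing bases shows that the following operations also give minors.
\begin{enumerate}
\item[(M1)] Erase a $0$, by making it a loop, or a $1$, by making it a coloop.
\item[(M2)] Replace a factor $\lb\rb$ by $1$ or by $0$, by making its first coordinate a loop or a coloop.
\item[(M3)] Replace a factor $\lb10\rb$ by $10$, by making its first coordinate a loop and its last a coloop.
\end{enumerate}

\subsection{Ribbons}
The algebra $\nsym$ of noncommutative symmetric functions is the graded dual of $\qsym$; see \cite{GR}. The basis dual to $F_u$ is the ribbon basis $R_u$, and $R_uR_{u'}=R_{u0u'}+R_{u1u'}$. The elements $h_i=R_{0^{i-1}}$ generate $\nsym$ freely, and so do the elements $e_i=R_{1^{i-1}}$. We put $h_0=e_0=1$ and use the same letters for the images in $\sym$. Let $\nsym_t$ be the span of $1$ and the $R_u$ with $u$ a subword of $t$.

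\begin{Thm}[{\cite[Theorems 2 and 3, \S4.3, \S6]{GLL}}]\label{thm:GLL}
For binary strings $t$ there are isomorphisms $H_\bl(\X t,\Z)\cong\nsym_t$, taking the fundamental class to $R_t$, with the following properties.
\begin{enumerate}
\item[(a)] The dual map $\qsym\to H^\bl(\X t,\Z)$ is a ring homomorphism.
\item[(b)] If $\X{t_1}\times\dots\times\X{t_k}$ is embedded in $\X t$ by taking direct sums in this order and inserting loops and coloops, then the pushforward is multiplication in $\nsym$.
\item[(c)] The pushforward to the Grassmannian is given by the natural map $\nsym\to\sym$.
\end{enumerate}
\end{Thm}

\section{Cutting at depth one}\label{sec:cut}

\subsection{A gluing description}
Let $X=\X v\subseteq\Gr(r,n)$. Let $X^0\subseteq\Gr(r,n-1)$ and $X^1\subseteq\Gr(r-1,n-1)$ be the loci where the last coordinate is a loop and a coloop, respectively. Put
\[
Y=Y(X)=\{(U,U')\in X^1\times X^0\mid U\subset U'\},
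\]
with projections $\pi_a\colon Y\to X^a$. Let $\mathcal L$ be the line bundle $U'/U$, and put $z=c_1(\mathcal L^\vee)$. The map $V\mapsto(V\cap\C^{n-1},p_{n-1}V)$ makes $X\setminus(X^0\cup X^1)$ a $\C^*$-bundle over $Y$. For a second variety $\wt X=\X{\tilde v}$, a tilde will indicate the same objects formed at the \emph{first} coordinate.

\begin{Lm}\label{lm:glue}
The space $\X{v\tilde v}$ is obtained from the $\Pb^1$-bundle $\Pb(\mathcal L\oplus\wt{\mathcal L})$ over $Y\times\wt Y$ by attaching its two distinguished sections to $X^0\times\wt X^1$ and $X^1\times\wt X^0$, along $\pi_0\times\wt\pi_1$ and $\pi_1\times\wt\pi_0$. Hence it is the double mapping cylinder of
\[
X^0\times\wt X^1\longleftarrow S\longrightarrow X^1\times\wt X^0,
\]
where $S$ is a circle bundle over $Y\times\wt Y$ with Euler class $z-\tilde z$.
\end{Lm}

\begin{proof}
Write the ambient space as $F\oplus G$ with $F=\C^{n-1}$. The conditions on $V$ at positions $i\le n-1$ are lower bounds involving only $V\cap F$ and upper bounds involving only the projection $p_FV$. By reversal, the other conditions involve only $V\cap G$ and $p_GV$ in the same way. The depth at $n-1$ is one, so $p_FV/(V\cap F)$ has dimension at most one. If it is zero, then $V=(V\cap F)\oplus(V\cap G)$ lies in one of the two products. Otherwise the two flags give a point of $Y\times\wt Y$, and $V/((V\cap F)\oplus(V\cap G))$ is the graph of an arbitrary isomorphism $\mathcal L\to\wt{\mathcal L}$.
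\end{proof}

\subsection{Appending digits}
Put $X_{(N)}=\X{v0^N}$ and $Y_{(N)}=Y(X_{(N)})$. For $N\ge1$ we have $X_{(N)}^0=X_{(N-1)}$ and $X_{(N)}^1=X^1$.

\begin{Lm}\label{lm:YN}
The space $Y_{(N)}$ contains $X^1\times\Pb^{N-1}$ as a closed subset, and the complement is a vector bundle of rank $N$ over $Y$. In particular, $X^1\times\Pb^{N-1}\to Y_{(N)}$ is an isomorphism on homology in degrees less than $2N-1$.
\end{Lm}

\begin{proof}
For $(U,U')\in Y_{(N)}$ we have $U\subseteq\C^{n-1}$, and $U'/U$ is a line in $\C^{n-1}/U\oplus\C^N$. It may be any line in $\C^N$. If it does not lie in $\C^N$, then $(U,p_{n-1}U')\in Y$, and the line is the graph of an arbitrary map $\mathcal L\to\C^N$.
\end{proof}

Fix a coefficient ring and define
\[
E(X)=\ker\pi_{0*}\cap\ker\pi_{1*}\subseteq H_\bl(Y).
\]
We say that a variety is \textbf{good} if its integral cycle class map is bijective. This includes being even over $\Z$. A projective variety with an affine paving is good and has free homology \cite[Example 19.1.11]{Fulton}.

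\begin{Lm}\label{lm:port}
Suppose $X^0$ and $X^1$ are even. Let $X'=\X{va}$ for a digit $a$.
\begin{enumerate}
\item[(a)] If $X$ is even, then $Y$ is even.
\item[(b)] If $Y$ is even, then so is $Y(X')$, and there is a natural exact sequence
\[
0\to H_\odd(X)\to E(X)\to E(X')\to0 .
\]
\item[(c)] Suppose $X^0$ and $X^1$ are good and $X$ is even over $\Z$. Then $X$ is good if and only if $Y$ is good, and in that case $Y(X')$ is good.
\end{enumerate}
\end{Lm}

\begin{proof}
By duality we may take $a=0$. Write $Y'=Y_{(1)}$, with projections $\pi_0',\pi_1'$, and let $\iota\colon Y\to Y'$ be the zero section from Lemma~\ref{lm:YN}. The map $\pi_1'$ retracts $Y'$ onto $X^1$, so
\begin{equation}\label{eq:split}
H_j(Y')=H_j(X^1)\oplus H_{j-2}(Y),
\end{equation}
and the Chow groups split compatibly. The map $\pi_0'\colon Y'\to X$ is an isomorphism away from $X^0$, and over $X^0$ it is $\pi_0\colon Y\to X^0$. This gives the exact sequence
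\begin{equation}\label{eq:MV}
\cdots\to H_j(Y)\xrightarrow{(\pi_{0*},\,\iota_*)}H_j(X^0)\oplus H_j(Y')\to H_j(X)\to H_{j-1}(Y)\to\cdots .
\end{equation}

(a) For odd $j$, these two formulas give a surjection $H_j(Y)\to H_{j-2}(Y)$. The claim follows by descending induction on $j$.

(b) The space $Y'$ is even by \eqref{eq:split}. So \eqref{eq:MV} identifies $H_\odd(X)$ with $\ker\pi_{0*}\cap\ker\iota_*$, and it shows that $\ker\pi'_{0*}=\iota_*(\ker\pi_{0*})$. Since $\pi_1'\iota=\pi_1$, the map $\iota_*$ takes $E(X)$ onto $E(X')$ with kernel $H_\odd(X)$.

(c) Here \eqref{eq:MV} breaks into short exact sequences. The corresponding sequence of Chow groups is right exact \cite[Example 1.8.1]{Fulton}. Let $k_j$ and $c_j$ be the kernel and cokernel of $A_j(Y)\to H_{2j}(Y,\Z)$. The snake lemma and \eqref{eq:split} give, in dimension $j$, an exact sequence
\[
k_j\to k_{j-1}\to\ker\cl_X\to c_j\to c_{j-1}\to\coker\cl_X\to0.
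\]
So $X$ is good if $Y$ is. The converse follows by descending induction on $j$, and the claim about $Y'$ follows from \eqref{eq:split}.
\end{proof}

\begin{Cor}\label{cor:compare}
Let $t$ be a nonempty binary string.
\begin{enumerate}
\item[(a)] Suppose $X^0$ and $X^1$ are even, and $\X{v0^jt_0}$ is even for every $j\ge0$ and every proper prefix $t_0$ of $t$, including the empty one. Then $H_\odd(\X{vt})\to H_\odd(\X{v0^Nt})$ is injective for all $N$.
\item[(b)] Suppose $X$, $X^0$ and $X^1$ are good, and $\X{vt_0}$ is even over $\Z$ for every prefix $t_0$ of $t$. Then $\X{vt}$ is good.
\end{enumerate}
\end{Cor}

\begin{proof}
Appending the digit $a$ replaces $X^a$ by $X$ and leaves $X^{1-a}$ unchanged. We can therefore apply Lemma~\ref{lm:port} one digit at a time. This proves (b). In (a), it embeds the two groups naturally in $E(\X{vt})\cong E(X)$ and $E(\X{v0^Nt})\cong E(X_{(N)})$. It also shows that $E(X)\to E(X_{(N)})$ is an isomorphism.
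\end{proof}

\section{Affine pavings}\label{sec:paving}

For $a,b\in\{0,1,\circ\}$, let $X[a,v,b]$ be the open subset of $\X v$ where the first coordinate satisfies condition $a$ and the last satisfies condition $b$. Condition $0$ is ``not a loop'', condition $1$ is ``not a coloop'', and $\circ$ is no condition. All decompositions in this section are torus-invariant.

\begin{Lm}\label{lm:product}
Let $v,v'$ be balanced words and let $d$ be a digit. Then $X[a,vdv',b]$ contains $X[a,vv',b]$ as a closed subset, with complement isomorphic to $X[a,v,d]\times X[d,v',b]$.
\end{Lm}

\begin{proof}
By duality we may take $d=0$, say at position $f$. The closed subset is the locus where $f$ is a loop. Suppose $f$ is not a loop of $V$. Let $V'$ and $V''$ be the projections of $V$ to the coordinates $\le f$ and $\ge f$. Then $V'$ strictly contains $V\cap\C^{f-1}$, which has dimension at least $\alpha_f$, while $\dim V'\le\alpha_f+1$. Hence $\dim V'=\alpha_f+1$ and $V'\cap\C^{f-1}=V\cap\C^{f-1}$. It follows that $V'\in X[a,v,0]$, and by reversal $V''\in X[0,v',b]$. The inverse map takes $(V',V'')$ to their fiber product over the $f$-th coordinate.
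\end{proof}

\begin{Lm}\label{lm:schubert}
If $\lb v\rb$ is a Schubert word, then $X[\circ,v,b]$ has an affine paving for every $b$.
\end{Lm}

\begin{proof}
By duality we may assume that $\lb v\rb$ is a partition. For $b\in\{\circ,0\}$ the set is a union of Schubert cells. For $b=1$, each $V$ is the graph of a linear form $\phi$ on $V'=p_{n-1}V$. The conditions are that $V'\in X^0$, and that $\phi$ vanishes on $V'\cap\C^i$ whenever $i<n$ and $\dim (V'\cap\C^i)=\alpha_i$. Over a Schubert cell of $X^0$, this says that $\phi$ vanishes on a fixed number of the vectors in the echelon basis of $V'$. So the preimage of the cell is an affine space.
\end{proof}

\begin{Lm}\label{lm:tail}
Let $t$ be a binary string. Then $X[\circ,vt,b]$ has a filtration by closed subsets whose successive differences are indexed by the distinct subwords $u$ of $t$ such that $ub$ is not a subword of $t$. The piece indexed by $u$ is $X[\circ,v,a]\times\A^{|u|}$, where $a$ is the first symbol of $ub$.
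\end{Lm}

\begin{proof}
We induct on $t$, the empty case being trivial. Let $d$ be a digit. For $b\ne d$ we have $X[d,\varnothing,b]=\A^1$, so Lemma~\ref{lm:product} gives
\[
X[\circ,vtd,b]=X[\circ,vt,b]\ \sqcup\ X[\circ,vt,d]\times\A^1 .
\]
Exchanging the last two coordinates identifies $X[\circ,vtd,d]$ with the second part. The index sets obey the same recursion, because the subwords of $td$ that are not subwords of $t$ are the strings $ud$ such that $u$ is a subword of $t$ and $ud$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Lemmas~\ref{lm:schubert} and~\ref{lm:tail} settle type (I). They also give \eqref{eq:betti}, since $X[\circ,v,a]$ is the complement of $X^a\cong X_{\lambda^a}$ in $X_\lambda$. Taking $v$ empty and using reversal, they show that $X[\circ,u,a]$ and $X[a,u,\circ]$ are paved for every binary string $u$.

Now let the core $\lb c\rb$ be a rectangle. If one tail avoids both $10$ and $01$, it is constant. It then forms a Schubert word together with the core, and we are in type (I). Otherwise, up to reversal, $s=1^i0^j$ and $t=0^k1^l$.

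Apply Lemma~\ref{lm:product} to the zeros of $t$, each time to the one next to $c$. This leaves $\X{\bar s\,c\,1^l}$, which is of type (I), and products of $X[\circ,0^j1^ic,0]$ with paved sets. In $X[\circ,0^j1^ic,0]$, remove the $i$ ones in the same way. This leaves $X[\circ,0^jc,0]$, which is paved by Lemma~\ref{lm:schubert}, and products of $X[1,c,0]$ with paved sets. Finally, $X[1,c,0]$ is the subset of a Grassmannian where $\C^1\nsubseteq V\nsubseteq\C^{n-1}$, and this is a union of Schubert cells.
\end{proof}

\section{Cohomology}\label{sec:ring}

In this section coefficients are integral, $\lb v\rb$ is the word of $\lambda$, and $X=\X v$. Since there are no upper corners, $Y$ is the projective bundle $\Pb(\C^{n-1}/U)$ over the Schubert variety $X^1=X_{\lambda^1}$. Let $x$ denote the Chern roots of $U^\vee$. Then
\[
H^\bl(X^1)=\Lambda_\lambda,\qquad H^\bl(Y)=\Gamma_\lambda,\qquad \pi_0^*H^\bl(X^0)=\Gamma_\lambda^{\mathrm{sym}} .
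\]
Let $Z\subseteq Y$ be an irreducible closed subvariety and $u$ a binary string. Apply Lemma~\ref{lm:glue} with $\wt X=\X u$, and let $Z*u\subseteq\X{vu}$ be the image of the $\Pb^1$-bundle over $Z\times\wt Y$. It is irreducible of dimension $\dim Z+|u|+1$.

\begin{Lm}\label{lm:span}
If $u$ is a subword of $t$, then all the embeddings $\X{vu}\to\X{vt}$ obtained by applying \textup{(M1)} to $t$ are homotopic, and they are split injective on homology. The group $H_\bl(\X{vt})$ is spanned by $H_\bl(X^1)$ and the classes $[Z*u]$ for subwords $u$ of $t$.
\end{Lm}

\begin{proof}
Any occurrence of $u$ in $t$ can be moved to the leftmost one, one letter at a time. The two embeddings related by such a move factor through $\X{vu'}$, where $u'$ is $u$ with that letter doubled. There they differ by an element of the connected group $GL_2$, so they are homotopic. Inserting one digit in the tail adds a paved open set, by Lemmas~\ref{lm:product}--\ref{lm:tail}. This gives split injectivity.

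Pave $X$ as $X^1\sqcup X[\circ,v,1]$ and apply Lemma~\ref{lm:tail}. Every cell of $\X{vt}$ outside $X^1$ then has the form $C\times\A^{|u|}$, where $C$ is a cell of $X[\circ,v,0]$ or $X[\circ,v,1]$. It lies in a copy of $\X{vu}$, embedded by (M1) and by exchanges of coordinates that are homotopic to the identity.

The last coordinate of a general point of $C$ is neither a loop nor a coloop. This follows from the description of the cells in Lemma~\ref{lm:schubert}, since $r<n$ and $\alpha_i<r$ for $i<n$. So the closure $Z$ of the image of $C$ in $Y$ has dimension $\dim C-1$. The identifications in Lemma~\ref{lm:tail} preserve the flag $(V\cap\C^{n-1},p_{n-1}V)$. Hence the closure of $C\times\A^{|u|}$ lies in $Z*u$, and the two are equal by dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Fix $d$, take $N$ much larger than $d$ and $|t|$, and put $t_N=0^N(10)^N$. All statements below concern degrees at most $2d$.

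Apply Lemma~\ref{lm:glue} with $\wt X=\X{t_N}$. By Theorem~\ref{thm:GLL}, the toric varieties $\wt X^0$ and $\wt X^1$ both have cohomology $\qsym$. By Lemma~\ref{lm:YN}, $\wt Y$ has the cohomology of $\Pb^{N-1}\times\wt X^1$. On this product $\wt\pi_1$ is the projection and $\wt\pi_0$ is the direct sum embedding. So $\wt\pi_0^*$ is dual to multiplication in $\nsym$, that is, $\wt\pi_0^*F=F(\tilde z,y_1,y_2,\dots)$.

The Euler class $z-\tilde z$ is not a zero divisor, so $H^\bl(S)=\Gamma_\lambda\otimes\qsym$. The Mayer--Vietoris sequence now identifies the ring $H^\bl(\X{vt_N})$ with the ring of pairs
\[
(f,g)\in\bigl(H^\bl(X^0)\otimes\qsym\bigr)\times\bigl(\Lambda_\lambda\otimes\qsym\bigr)
\quad\text{such that}\quad \pi_0^*f=g(x;z,y_1,y_2,\dots).
\]
The map $(f,g)\mapsto g$ takes this ring onto $\qsym_\lambda$.

We evaluate $(f,g)$ on the spanning classes of Lemma~\ref{lm:span}. Its restriction to $X^1$ is $g_\epsilon$. For $[Z*u]$ we use the embeddings $\X{vu}\subseteq\X{v0^Nu}\subseteq\X{vt_N}$. The assignment $[Z]\mapsto[Z*u]$ is given by a homomorphism $H_\bl(Y_{(N)})\to H_\bl(\X{v0^Nu})$: take the product with a fundamental class, pull back to the $\Pb^1$-bundle, and push forward. By Lemma~\ref{lm:YN},
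\[
[Z]=\sum_i\pi_{1*}(z^i\cap[Z])\times[\Pb^i]\quad\text{in }H_\bl(Y_{(N)}).
\]
For $Z'\subseteq X^1$ we have $(Z'\times\Pb^i)*u=Z'\times\X{0^iu}$, which lies in $X^1\times\wt X^0$. Therefore
\[
\bigl\langle (f,g),[Z*u]\bigr\rangle=\int_Z\ \sum_i g_{0^iu}\,z^i .
\]
Lemma~\ref{lm:span} for $t_N$ shows that $g$ determines $(f,g)$, so $H^\bl(\X{vt_N})=\qsym_\lambda$. Classes of subvarieties span $H_\bl(Y)$, so the same lemma for $t$ shows that restriction to $\X{vt}$ is surjective with kernel $J_t$. Since $d$ was arbitrary, the theorem follows.
\end{proof}

\section{Cores with two rows}\label{sec:two}

In this section coefficients lie in an arbitrary field $\Bbbk$. Put $c_m=\lb0^{m-1}\rb$ for $m\ge1$ and $c_0=1$, and define
\[
X_m(s,t)=\X{\bar s\,c_m\,t},\qquad X_m^\infty(s,t)=\bigcup_N X_m(0^Ns,0^Nt),\qquad \Theta_m=X_m^\infty(\varnothing,\varnothing).
\]
For $m\ge1$ the core is the $2\times(m+1)$ rectangle, while $X_0(s,t)$ is toric. Inserting loops gives inclusions $X_0(s,t)\subseteq X_1(s,t)\subseteq\cdots$.

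If $t$ contains a $1$, let $t^\flat$ be the part of $t$ after its first $1$, and put $W'=\nsym_{t^\flat}$. Similarly put $W=\nsym_{\overline{s^\flat}}$. If $s$ or $t$ is empty, let the corresponding space be $\Bbbk$.

\subsection{The homology of the limit}
By Theorem~\ref{thm:GLL}, $H_\bl(\Theta_0)$ is the span in $\nsym$ of the products $h_ih_j$ with $i,j\ge0$. Let $K$ be the span of the commutators $[h_i,h_j]$, and let $K_m$ be the kernel of $H_\bl(\Theta_0)\to H_\bl(\Theta_m)$.

\begin{Prop}\label{prop:stable}
Let $m\ge1$. Then $K_1\subseteq K_m\subseteq K$, and $K_1$ is spanned by the commutators $[h_1,h_j]$. If each of $s,t$ is empty or contains a $1$, then direct sum induces an isomorphism
\[
W\otimes K_m\otimes W'\cong H_{\bl+1}\bigl(X_m^\infty(s,t),X_0^\infty(s,t)\bigr),
\]
and $H_\odd(X_m^\infty(s,t))$ is the kernel of the multiplication map $\mu\colon W\otimes K_m\otimes W'\to\nsym$.
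\end{Prop}

\begin{proof}
Put $Q_m=X_m(0^Ns,0^N)$. Then $Q_m^1=\X{\bar s\,0^{N+m}}$. By Theorem~\ref{thm:GLL}, $Q_0^1\to Q_m^1$ becomes a homology isomorphism as $N\to\infty$. By Lemma~\ref{lm:YN}, so does $Y(Q_0)\to Y(Q_m)$.

Suppose $t$ contains a $1$. Apply Lemma~\ref{lm:glue} to $Q_m$ and $\wt X=\X t$, and note that $\wt X^1=\X{t^\flat}$. Compare the double mapping cylinders for $0$ and for $m$. In the limit, the maps on $Q^1\times\wt X^0$ and on $S$ are homology isomorphisms, so only $Q^0\times\wt X^1$ contributes to the relative homology. Since $Q_m^0=X_m(0^Ns,0^{N-1})$, we obtain
\[
H_\bl\bigl(X_m^\infty(s,t),X_0^\infty(s,t)\bigr)\cong H_\bl\bigl(X_m^\infty(s,\varnothing),X_0^\infty(s,\varnothing)\bigr)\otimes W'.
\]
The same argument at the other end identifies this with $W\otimes H_\bl(\Theta_m,\Theta_0)\otimes W'$.

Next we show that $H_\bl(\Theta_0)\to H_\bl(\Theta_m)$ is surjective. The word of $X_m(0^N,\varnothing)$ has no lower corner, so its map $\pi_0$ is a $\Pb^1$-bundle and $\pi_{0*}$ is surjective. By \eqref{eq:MV}, if $Y$ is even and $\pi_{0*}$ is surjective, then $\pi'_{0*}$ is surjective. The varieties $X_m(0^N,0^j)$ are of type (I), so their spaces $Y$ are even by Lemma~\ref{lm:port}(a). Hence, for $s=\varnothing$, the group $H_\bl(Y(Q_m))$ surjects onto $H_\bl(Q_m^0)$. In the limit the first group does not depend on $m$, which gives the claim.

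Thus $H_{\bl+1}(\Theta_m,\Theta_0)=K_m$. The boundary map of the pair $(X_m^\infty(s,t),X_0^\infty(s,t))$ is $\mu$, by Theorem~\ref{thm:GLL}(b). As $X_0^\infty(s,t)$ is even, the description of $H_\odd$ follows.

The inclusion $K_1\subseteq K_m$ is clear, and $K_m\subseteq K$ follows from Theorem~\ref{thm:GLL}(c). It remains to find $K_1$. The variety $X_1(0^N,0^N)$ consists of the planes in $A\oplus H\oplus A'$ that meet both $A\oplus H$ and $H\oplus A'$ nontrivially, where $\dim H=2$ and $\dim A=\dim A'=N+1$. It contains
\[
\Pb(A)\times\Pb(H\oplus A'),\qquad \Pb(A\oplus A')\times\Pb(H),\qquad \Pb(A\oplus H)\times\Pb(A').
\]
The class $h_jh_1$ is represented by $\Pb^j\times\Pb^1\subseteq\Pb(A)\times\Pb(A')$. Within the three products in turn, move $\Pb^1$ to $\Pb(H)$, then $\Pb^j$ into $\Pb(A')$, then $\Pb(H)$ into $\Pb(A)$. The result represents $h_1h_j$, so $[h_1,h_j]\in K_1$.

Up to symmetry, the shape of $X_1(0^N,0^N)$ is $(2,2,1^N)*1^N$. So \eqref{eq:betti} gives $\dim H_{2d}(\Theta_1)=d-1$ for $d\ge3$, whereas $\dim H_{2d}(\Theta_0)=d$. Hence the commutators $[h_1,h_j]$ span $K_1$.
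\end{proof}

\subsection{Vanishing}

\begin{Lm}\label{lm:koszul}
Suppose $s$ and $t$ each contain a $1$, and $t^\flat$ avoids $010$ and $101$. Suppose also that $m=1$, or that one of $s^\flat,t^\flat$ avoids $00$. Then $\mu$ is injective on $W\otimes K_m\otimes W'$.
\end{Lm}

\begin{proof}
The string $t^\flat$ has the form $0^a1^b$ or $1^b0^a$. So the ribbon basis of $W'$ maps to distinct hook Schur functions, and $W'$ embeds in $\sym$. If $s^\flat$ or $t^\flat$ avoids $00$, the corresponding space $W$ or $W'$ lies in the span of the $e_ie_j$ with $i,j\ge0$. Its image in $\sym$ then lies in the span $M$ of the Schur functions $s_\nu$ with $\nu_1\le2$.

Let $\mathfrak h$ and $\mathfrak e$ be the spans of the $h_i$ and of the $e_i$ with $i\ge1$. Consider the Koszul map
\[
\kappa\colon K\otimes\sym\to\mathfrak h\otimes\sym,\qquad [h_i,h_j]\otimes f\mapsto h_i\otimes h_jf-h_j\otimes h_if .
\]
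It is injective on $K_1\otimes\sym$, as one sees from the coefficients of $h_j$ for $j\ge2$.

It is also injective on $K\otimes M$. An element of the kernel is an alternating matrix $(f_{ij})$ over $M$ with $\sum_jh_jf_{ij}=0$ for all $i$. If $j\ge2\ge\nu_1$, then by the Pieri rule $h_js_\nu$ is $s_{(j,\nu)}$ plus Schur functions with a longer first row. These products are therefore linearly independent, so row $i$ vanishes as soon as $f_{i1}=0$. This applies to the first row, and then to every row.

\emph{Case 1: $m=1$, or $t^\flat$ avoids $00$.} Then $\kappa$ is injective on $K_m\otimes W'$. We show by induction on degree that $\mu$ is injective on all of $\nsym\otimes K_m\otimes W'$. Write an element of the kernel as $1\otimes\xi_0+\sum_{i\ge1}h_i\xi_i$. The map $\nsym_{>0}=\mathfrak h\otimes\nsym\to\mathfrak h\otimes\sym$ kills each $h_i\mu(\xi_i)$ and takes $\mu(1\otimes\xi_0)$ to $\kappa(\xi_0)$. Hence $\xi_0=0$. Then $\mu(\xi_i)=0$ for each $i$, and $\xi_i=0$ by induction.

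\emph{Case 2: $s^\flat$ avoids $00$.} Let $\mu(\xi)=0$, and let $\bar\xi\in M\otimes K\otimes\sym$ be the image of $\xi$. Let $\Delta\colon\nsym\to\sym\otimes\mathfrak h\otimes\sym$ be the derivation with $\Delta(h_i)=1\otimes h_i\otimes1$. Writing $\bar f$ for the image of $f$ in $\sym$, we have
\[
\Delta\bigl(f[h_i,h_j]g\bigr)=\bigl(\bar fh_i\otimes h_j-\bar fh_j\otimes h_i\bigr)\otimes\bar g+\bar f\otimes\bigl(h_i\otimes h_j\bar g-h_j\otimes h_i\bar g\bigr).
\]
The second term raises the degree of the last tensor factor. The first term preserves that factor, and up to sign and order it applies $\kappa$ to the other two. So $\Delta(\mu(\xi))=0$ forces the part of $\bar\xi$ of lowest degree in the last factor to vanish. Thus $\bar\xi=0$.

Since $W'$ embeds in $\sym$, the first factor of $\xi$ lies in the kernel of $W\to\sym$, which is contained in the span of the $[e_i,e_j]$. So $\xi\in\mathfrak e^{\otimes2}\otimes\mathfrak h^{\otimes2}\otimes\nsym$. Multiplication is injective on this space, because $\mathfrak e$ and $\mathfrak h$ each generate $\nsym$ freely.
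\end{proof}

\begin{Prop}\label{prop:even}
If $\theta$ is of type \textup{(II)} with $p=2$, then $X_\theta$ is good and its integral homology is free.
\end{Prop}

\begin{proof}
Put $m=q-1$. Let $\mathcal P$ be the set of pairs $(s,t)$ such that $s$ or $t$ contains no $1$, or the hypotheses of Lemma~\ref{lm:koszul} hold. Up to symmetry, the tails of $\theta$ lie in $\mathcal P$. For $q>2$ this restates the definition of type (II), after a reversal if needed. For $q=2$, use reversal to make $t$ avoid the four listed strings, and duality to ensure that $t$ does not begin with $1$. If $t$ contains a $1$, then $01t^\flat$ is a subword of $t$, so $t^\flat$ avoids $010$ and $101$.

The set $\mathcal P$ is closed under passing to prefixes and under prepending zeros. We show that $X_m(s,t)$ is even for all $(s,t)\in\mathcal P$. If $s$ or $t$ contains no $1$, the shape is of type (I). Otherwise we induct on $|s^\flat|+|t^\flat|$. The induction hypothesis lets us apply Corollary~\ref{cor:compare}(a) at each end; the loci $X^0$ and $X^1$ appearing there are of type (I). For every $N$ we obtain injections
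\[
H_\odd(X_m(s,t))\hookrightarrow H_\odd(X_m(s,0^Nt))\hookrightarrow H_\odd(X_m(0^Ns,0^Nt)).
\]
The direct limit of the last groups is zero, by Proposition~\ref{prop:stable} and Lemma~\ref{lm:koszul}. This completes the induction.

Since $\Bbbk$ was any field, the integral homology is free and concentrated in even degrees. Corollary~\ref{cor:compare}(b), applied to $X=X_m(s,\varnothing)$, shows that $X_m(s,t)$ is good.
\end{proof}

\subsection{Nonvanishing}

\begin{Prop}\label{prop:odd}
Let $u,u'\in\{010,101\}$, and put $s=au$ and $t=a'u'$. Suppose that $m=2$ and $a=a'=1$, or that $m=1$ and $a,a'\in\{01,10\}$. Then $H_{13}(X_m(s,t))\ne0$.
\end{Prop}

\begin{proof}
Let $L=\X u$ and $L'=\X{u'}$, placed on the first five and the last five coordinates. Both carry the class $\rho=[h_1,h_2]=R_{10}-R_{01}$, of homological degree $6$. Starting at position five, the word of $X_m(s,t)$ has the factor $1\lb0$ if $m=2$, and $\bar a$ if $m=1$. Replacing it by $\rb\lb\lb$ or by $\rb\lb$, respectively, tightens the bounds. Together with reversal, this gives subvarieties
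\[
L\times X_1(\varnothing,t)\qquad\text{and}\qquad X_1(s,\varnothing)\times L'
\]
of $X_m(s,t)$. They meet in $L\times G\times L'$, where $G=\Gr(2,5-m)$. Fix a point $o\in G$.

The class $o\times\rho$ vanishes in $X_1(\varnothing,t)$. Indeed, this variety contains the toric varieties $\X{01t}$ and $\X{10t}$, and each of them contains a copy $\{\mathrm{pt}\}\times L'\subseteq G\times L'$. By Theorem~\ref{thm:GLL}, the classes $R_{01}$ and $R_{10}$ of $L'$ are therefore homologous to the subvarieties $\X{01}$ and $\X{10}$ of $\Gr(2,4)=X_1(\varnothing,\varnothing)$. These are both hyperplane sections, so they are homologous to each other.

Represent $\rho$ by cycles in $L$ and $L'$. Choose a $7$-chain $b'$ in $X_1(\varnothing,t)$ with boundary $o\times\rho$. By symmetry, there is a $7$-chain $b$ in $X_1(s,\varnothing)$ with boundary $\rho\times o$. Then
\[
\zeta=\rho\times b'-b\times\rho
\]
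is a $13$-cycle in $X_m(s,t)$. We compute its image in $W\otimes K_m\otimes W'$ under Proposition~\ref{prop:stable}.

In $X_m^\infty(s,t)$ the two subvarieties above lie in $L\times X_m^\infty(\varnothing,t)$ and $X_m^\infty(s,\varnothing)\times L'$, which meet in $L\times\Theta_m\times L'$. Let $\gamma$ be a path in $\Theta_m$ from $o$ to $\Theta_0$. Adding $\gamma\times\rho$ to $b'$ and $\rho\times\gamma$ to $b$ does not change $\zeta$, so we may assume $o\in\Theta_0$.

Now $b'$ defines a class in $H_7(X_m^\infty(\varnothing,t),X_0^\infty(\varnothing,t))$ with boundary $\rho$. By Proposition~\ref{prop:stable}, this group is spanned by $\rho\otimes1\in K_m\otimes W'$. So $[b']=\rho\otimes1$, and it has a representative in $\Theta_m\times\{\mathrm{pt}\}$. When $m=1$ we may take the sixth coordinate to be a loop on this representative, since that only shifts $N$. Then $\rho\times b'$ has class $\rho\otimes\rho\otimes1$. Treating $b$ in the same way, we find that $\zeta$ maps to
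\[
\rho\otimes\rho\otimes1-1\otimes\rho\otimes\rho\ne0. \qedhere
\]
\end{proof}

\section{Obstructions}\label{sec:obstruct}

\subsection{Fixed loci with odd homology}
Partition the coordinates of $X(w)\subseteq\Gr(r,n)$ into $r$ blocks. Let $D\subseteq X(w)$ consist of the subspaces that are direct sums of one line in each block. This set is open and closed in the fixed locus of a subtorus. By Lemma~\ref{lm:smith}, if $D$ is not even over $\Q$, then neither is $X(w)$. Inside the product of the projective spaces of the blocks, $D$ is the union of those products of coordinate subspaces whose fixed points are all bases of $w$.

\begin{Lm}\label{lm:bad}
The variety $X(w)$ is not even over $\Q$ if $w$ is one of
\begin{gather*}
P_k=\lb^{k-1}\,\rb\,\lb\,\rb^{k-1}\quad(k\ge3),\qquad O_1=\lb0\lb10\rb1\rb,\\
O_2=\lb01\lb\lb\rb\rb10\rb,\qquad O_3=\lb001\lb0\rb100\rb .
\end{gather*}
\end{Lm}

\begin{proof}
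The bases of $P_k$ are all $k$-subsets of $[2k]$ except $[k]$ and its complement. Take the blocks $\{i,k+i\}$ and put $\Pi=(\Pb^1)^k$. Then $\Pi\setminus D$ is the union of two affine spaces meeting in $(\C^*)^k$. Hence $H_4(\Pi\setminus D)=H_3((\C^*)^k)\ne0$, and products of positive-degree cohomology classes vanish on $\Pi\setminus D$. Such products span $H^4(\Pi)$, so $H_4(\Pi\setminus D)\to H_4(\Pi)$ is zero. By Lefschetz duality, $H^{2k-4}(\Pi,D)\to H^{2k-4}(\Pi)$ is not injective. Thus $H^{2k-5}(D)\ne0$.

For the other words we use the following blocks.
\[
\begin{array}{c|l|c}
w&\text{blocks}&\text{length}\\ \hline
O_1&\{1,5\},\{2,6\},\{3,7\},\{4,8\}&8\\
O_2&\{1,4\},\{2,5\},\{6,9\},\{7,10\},\{3,8\}&12\\
O_3&\{1,5,9\},\{2,6,10\},\{3,7,11\},\{4,8\}&18
\end{array}
\]
Form the graph whose vertices are the bases with one element in each block, two being adjacent if they differ in one block. We claim that it is a cycle of the stated length. It then has no triangle or square, so $D$ is a cycle of projective lines and $H_1(D)\ne0$.

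For $O_1$, a vertex $I$ is determined by $I\cap[4]$. This is any nonempty set with at most one element of $\{1,2\}$ and at most one of $\{3,4\}$. The graph is $K_{2,2}$ with each edge divided in two.

For $O_2$ and $O_3$, write $\{f,f'\}$ for the last block, with $f<f'$. A set of size $r$ is a basis exactly when it has at most one element below $f$, at least one element $\le f$, at most one element above $f'$, and at least one element $\ge f'$. Consider the bipartite graph of pairs $(i,j)$ with $i<f$ and $j>f'$ in different blocks. Each such pair gives two adjacent vertices, one containing $f$ and one containing $f'$. The first is also adjacent to the unique vertex containing $j$ and nothing below $f$. The second is also adjacent to the unique vertex containing $i$ and nothing above $f'$. There are no other vertices or edges. So our graph is the bipartite graph with each edge divided in three. The bipartite graph is a square for $O_2$ and a hexagon for $O_3$.
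\end{proof}

The shape of $P_3$ is $(3,3,2)/(1)$, the example from the introduction.

\subsection{The classification}

\begin{Lm}\label{lm:core}
If a connected shape is not a ribbon and has no minor $P_k$ with $k\ge3$, then its core is a partition up to symmetry.
\end{Lm}

\begin{proof}
The matched pairs of brackets in the word form a rooted tree under nesting. By (M1) and (M2) we can erase all digits and then remove leaves at will. If the tree were not a path, we could reach some $P_k$. So the tree is a path, and the positions of depth at least two form an interval. The corners in this interval are the corners of the core, and no position is a corner of both kinds.

Suppose the interval contains corners of both kinds. By duality we may assume that it contains a lower corner $i$ and an upper corner $j>i$ with no corner between them. Put
\[
\tau=1+\max(\alpha_j-\alpha_i,\ \beta_j-\beta_i).
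\]
Then $\tau\le j-i$, since $\alpha_{i+1}=\alpha_i$ and $\beta_j=\beta_{j-1}$. Make $\tau$ of the coordinates $i+1,\dots,j$ coloops and the others loops. There is no corner between $i$ and $j$, so the remaining conditions on a basis $I$ are
\[
\alpha_l\le|I\cap[l]|\le\min(\beta_l,\beta_j-\tau)\quad(l\le i),\qquad
\max(\alpha_l,\alpha_i+\tau)\le|I\cap[l]|\le\beta_l\quad(l\ge j).
\]
They define a minor in which the positions $i$ and $j$ are identified. Its depth there is
\[
\beta_j-\alpha_i-\tau=\min(\beta_i-\alpha_i,\ \beta_j-\alpha_j)-1\ge1 .
\]
The two letters at this position are $\rb\lb$, because $\beta_j-\tau<\beta_i$ and $\alpha_i+\tau>\alpha_j$. So the tree of the component containing them is not a path. This gives a minor $P_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:paving} and Proposition~\ref{prop:even} show that (c) implies (a) and the freeness of homology. Clearly (a) implies (b).

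Assume (b). Ribbons are admissible, so let $\theta$ have core $\lb c\rb$ and tails $s,t$. All its minors are even over $\Q$. By Lemmas~\ref{lm:bad} and~\ref{lm:core}, we may assume that the core is a partition.

Suppose the core is not a rectangle. Then $c$ has a factor $1\lb$, $10$ or $\rb0$. Using (M1) and (M2) we can reduce $c$ to $\lb^k10\rb^k$ for some $k\ge1$, and then to $\lb10\rb$ by (M3). Since $O_1$ is not a minor, either $s$ contains no $0$ or $t$ contains no $1$. Accordingly $\lb\bar s\,c\rb$ or $\lb c\,t\rb$ is a partition, and $\theta$ is of type (I).

Suppose the core is a $p\times q$ rectangle, with $p\le q$ after duality. If condition (II) fails, then (M1) and (M2) produce one of the following minors.
\begin{itemize}
\item For $p\ge3$: the word $O_2$ or its dual.
\item For $2=p<q$: the word $O_3$, or a word from Proposition~\ref{prop:odd} with $m=2$.
\item For $2=p=q$: a word from Proposition~\ref{prop:odd} with $m=1$.
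\end{itemize}
None of these is even over $\Q$. Hence $\theta$ is of type (II).
\end{proof}

\end{document}
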